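# Decay $B_s\to\phi\ell^+\ell^-$ without a hadronic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rare decay $B_s\to\phi(\to K^+K^-)\ell^+\ell^-$ with the form factors and the charm-loop amplitudes left arbitrary. Left- and right-handed lepton pairs enter the flavor-tagged distribution with opposite oscillation frequencies. We use this fact to invert the distribution in closed form. Under one explicit nondegeneracy condition, the dimuon data determine the three form factors $V,A_1,A_{12}$, up to the common short-distance normalization, and separately the three complex amplitudes that contain the charm loop. The rate of $B_s\to\phi\nu\bar\nu$ and three new relations among angular observables follow with no hadronic uncertainty. We extend the result to CP-violating amplitudes and show that the separation is impossible without the oscillation terms.

## I. Introduction

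Decays induced by the flavor-changing neutral current $b\to s\ell^+\ell^-$ test the Standard Model (SM) only as well as their hadronic matrix elements are known. These are of two kinds: the local form factors, and the nonlocal amplitudes dominated by the charm loop.

The LHCb Collaboration [1] found $d\mathcal B(B_s\to\phi\mu^+\mu^-)/dq^2=(2.88\pm0.22)\times10^{-8}\ \mathrm{GeV}^{-2}$ for $1.1<q^2<6\ \mathrm{GeV}^2$. This is $3.6\,\sigma$ below a prediction based on sum-rule and lattice form factors. An untagged angular analysis was reported in [2].

Dubnička et al. [3] computed the form factors in the covariant quark model and treated the charm loop perturbatively. Their form factors are smaller than the sum-rule ones, and their rate agrees with the data within a model error of 20%. Later analyses use sum rules, lattice QCD and dispersive bounds [4–6]. The recent fit [6] finds that the room left for long-distance effects depends strongly on the form-factor input.

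One would therefore like to take both kinds of matrix elements from experiment. For $B\to K^*\mu^+\mu^-$ this is prevented by a $U(2)$ symmetry of the angular distribution [7,8]. The model-independent amplitude measurement [9] has to fix this symmetry by convention. The extractions of Refs. [10,11] need a form-factor ratio or the heavy-quark expansion as input.

The work closest to ours is that of Descotes-Genon and Virto [12]. They derived the time-dependent distribution and showed that four mixing-induced coefficients, $s_{5,6s,8,9}$, are not $U(2)$ invariant. They built observables in which the form factors cancel at leading order at large recoil. Further optimized observables and experimental prospects were studied in [13,14].

In this paper we determine what is left of the symmetry and solve the inverse problem exactly. The form factors and the effective coefficients $C_9^{\rm eff}$, which are theoretical inputs in [3–6], become separately measurable functions of $q^2$. No expansion in $\alpha_s$ or $1/m_b$ and no parametrization in $q^2$ is used. To our knowledge this inversion has not been given before. It requires a tagged time-dependent measurement, which has not yet been made.

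## II. Effective Hamiltonian and amplitudes

We use the standard effective Hamiltonian, normalized as in [3], at lowest order in the electromagnetic coupling $\alpha$ and for a narrow $\phi$ meson. The dipole and four-quark operators reach the leptons through a photon, so they contribute only to the vector lepton current. The axial lepton current comes from $\mathcal O_{10}$ alone. For $\lambda=0,\parallel,\perp$ the vector and axial amplitudes are

$$
v_\lambda=N\,C_\lambda(q^2)\,f_\lambda,\qquad a_\lambda=N\,C_{10}\,f_\lambda,\qquad
N^2=\frac{G_F^2\alpha^2\lambda_t^2\,|\mathbf p|\,q^2}{768\pi^5m_B^2}. \tag{1}
$$

Here $m_B$ is the $B_s$ mass, $\lambda_t=|V_{tb}V_{ts}^*|$, and $\mathbf p$ is the $\phi$ momentum in the $B_s$ rest frame. In terms of the real, positive form factors defined in [4],

$$
f_0=-\frac{8m_Bm_\phi}{\sqrt{q^2}}A_{12},\qquad
f_\parallel=-\sqrt2\,(m_B+m_\phi)A_1,\qquad
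f_\perp=\frac{2\sqrt2\,m_B|\mathbf p|}{m_B+m_\phi}V. \tag{2}
$$

The functions $C_\lambda$ collect $C_9$, the photon pole and all nonlocal terms. As in [10], we let them be arbitrary complex numbers. Thus

$$
v=x+iy\in\mathbb C^3,\qquad a\in\mathbb R^3,\qquad L=\frac{v-a}{\sqrt2},\qquad R=\frac{v+a}{\sqrt2}, \tag{3}
$$

where $L$ and $R$ are the amplitudes for left- and right-handed leptons. Until Sec. IV we neglect weak phases, which in the SM means dropping $V_{ub}V_{us}^*$.

With $\sigma=\mathrm{diag}(1,1,-1)$ we form the Hermitian matrix

$$
G=LL^\dagger+\rho\rho^\dagger,\qquad \rho=\sigma R^*. \tag{4}
$$

Its entries are the usual angular coefficients (Eq. (9) of [12]):

$$
\begin{aligned}
G_{00}&=-J_{2c}, & G_{\parallel\parallel}&=2J_{2s}-J_3, & G_{\perp\perp}&=2J_{2s}+J_3,\\
G_{0\parallel}&=\sqrt2J_4+\tfrac{i}{\sqrt2}J_7, & G_{0\perp}&=\tfrac1{\sqrt2}J_5+i\sqrt2J_8, & G_{\parallel\perp}&=\tfrac12J_{6s}-iJ_9 .
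\end{aligned}\tag{5}
$$

The rate is $d\Gamma/dq^2=\mathrm{tr}\,G=|v|^2+|a|^2$. These formulas are written for massless leptons. A lepton mass multiplies each $J_i$ in (5) by a known power of $\beta_\ell=\sqrt{1-4m_\ell^2/q^2}$, so $G$ remains measurable.

The matrix $G$ does not separate $a$ from $v$. It has rank at most two and hence at most eight independent real parameters, while (3) has nine. For real $v$ the ambiguity is the rotation

$$
v\to v\cos\chi+\sigma a\sin\chi,\qquad a\to a\cos\chi-\sigma v\sin\chi, \tag{6}
$$

which is part of the symmetry of [7]. Substitution shows that it leaves $G$ unchanged, while $a_0^2$ runs over the whole interval $[0,G_{00}]$. A change of the form factors can thus be hidden completely in the $C_\lambda$.

## III. Form factors of the $B_s\to\phi$ transition

Let the labels 1 and 2 denote the light and heavy $B_s$ eigenstates. Their mass difference is $\Delta m$ and their mean width is $\Gamma$. The amplitudes $0,\parallel$ are CP-even and the amplitude $\perp$ is CP-odd. According to Eqs. (14)–(22) of [12], at time $t$ they acquire the respective factors

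$$
\psi_1=e^{(i\Delta m-\Gamma_1)t/2},\qquad \psi_2=\pm\,e^{(-i\Delta m-\Gamma_2)t/2}, \tag{7}
$$

up to a common phase. The upper sign refers to an initial $B_s$ and the lower one to an initial $\bar B_s$.

We denote the two even components by a subscript $e$. Inserting (7) into (4) gives

$$
G(t)=\begin{pmatrix} e^{-\Gamma_1t}E & \pm e^{-\Gamma t}\left(e^{i\Delta mt}Z_L-e^{-i\Delta mt}Z_R\right)\\ \text{h.c.} & e^{-\Gamma_2t}\,T\end{pmatrix}, \tag{8}
$$

$$
E=L_eL_e^\dagger+R_e^*R_e^T,\qquad T=|L_\perp|^2+|R_\perp|^2,\qquad Z_L=L_eL_\perp^*,\qquad Z_R=R_e^*R_\perp. \tag{9}
$$

Because $R$ enters (4) conjugated, the two chiralities oscillate with opposite frequencies.

The quantities (9) comprise 13 real observables. Untagged data give $E$ and $T$. The $\cos\Delta mt$ term gives $D=Z_L-Z_R=(G_{0\perp},G_{\parallel\perp})^T$. All of these are invariant under (6). The $\sin\Delta mt$ term gives $M=Z_L+Z_R$. In the notation of [12],

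$$
M_0=-\frac{s_8}{\sqrt2}+\frac{is_5}{2\sqrt2},\qquad M_\parallel=\frac{s_9}{2}+\frac{is_{6s}}{4}.
$$

We now invert (9) under the condition

$$
\mathrm{Re}\,C_0(q^2)\neq \mathrm{Re}\,C_\parallel(q^2). \tag{10}
$$

At large recoil this is expected to hold by a wide margin, since $C_\parallel$ contains the photon pole and $C_0$ does not.

**The chiral amplitudes.** Let $W$ be the $2\times2$ matrix with columns $L_e$ and $R_e^*$, so that $E=WW^\dagger$. From (3),

$$
\det W=x_0a_\parallel-x_\parallel a_0+i\,\mathrm{Im}(v_0v_\parallel^*).
$$

The real part equals $N^2C_{10}f_0f_\parallel\,\mathrm{Re}(C_0-C_\parallel)$, which is nonzero. Hence $E$ is invertible, and $x$ and $a$ are linearly independent.

Define the measured scalar product $\langle u,w\rangle=u^\dagger E^{-1}w$. Since $W^\dagger E^{-1}W=1$, the vectors $L_e$ and $R_e^*$ are orthonormal in it. Therefore

$$
\langle Z_L,Z_L\rangle=|L_\perp|^2,\qquad \langle Z_R,Z_R\rangle=|R_\perp|^2,\qquad \langle Z_L,Z_R\rangle=0. \tag{11}
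$$

From the data we can now form the vectors

$$
\hat L=\frac{1}{\sqrt{\langle Z_L,Z_L\rangle}}\begin{pmatrix}Z_L\\ \langle Z_L,Z_L\rangle\end{pmatrix},\qquad
\hat R=\frac{1}{\sqrt{\langle Z_R,Z_R\rangle}}\begin{pmatrix}Z_R^*\\ \langle Z_R,Z_R\rangle\end{pmatrix}. \tag{12}
$$

By (9) and (11), $\hat L=L\,L_\perp^*/|L_\perp|$ and $\hat R=R\,R_\perp^*/|R_\perp|$.

The vectors $Z_L$ and $Z_R$ cannot both vanish, because $T\ge a_\perp^2>0$. If $Z_L=0$, then $L_\perp=0$, and $L_eL_e^\dagger=E-Z_RZ_R^\dagger/\langle Z_R,Z_R\rangle$ fixes $L$ up to a phase. The case $Z_R=0$ is analogous. So the data determine $L$ and $R$ up to one phase each, and the symmetry $U(2)$ is reduced to exactly $U(1)\times U(1)$.

**The two phases.** Every other solution has the form $L'=e^{i(\theta-\delta)}L$, $R'=e^{i(\theta+\delta)}R$. Equivalently,

$$
a'=e^{i\theta}(a\cos\delta+iv\sin\delta),\qquad v'=e^{i\theta}(v\cos\delta+ia\sin\delta).
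$$

It is admissible if and only if $a'$ is real:

$$
x\cos\theta\sin\delta+(a\cos\delta-y\sin\delta)\sin\theta=0. \tag{13}
$$

If $x,y,a$ are linearly independent, the coefficients of $a$ and $y$ force $\sin\theta=0$. The coefficient of $x$ then forces $\sin\delta=0$. Hence $(v',a')=\pm(v,a)$.

The phases can be written explicitly. Since $R-L$ is real, $R^*-L^*=R-L$, and one finds

$$
\det(L,R,R^*)=\det(L,R,L^*)=i\sqrt2\,\det(x,y,a). \tag{14}
$$

Put $\Delta_L=\det(\hat L,\hat R,\hat R^*)$ and $\Delta_R=\det(\hat L,\hat R,\hat L^*)$. The first differs from (14) only by the unknown phase of $\hat L$, and the second only by that of $\hat R$. With a common sign,

$$
L=\pm\, i\,\frac{|\Delta_L|}{\Delta_L}\,\hat L,\qquad R=\pm\, i\,\frac{|\Delta_R|}{\Delta_R}\,\hat R. \tag{15}
$$

If $x,y,a$ are linearly dependent, then $y=c_1x+c_2a$ with real $c_{1,2}$. Equation (13) becomes

$$
\sin\delta\,(\cos\theta-c_1\sin\theta)=0,\qquad \sin\theta\,(\cos\delta-c_2\sin\delta)=0 .
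$$

Besides $\sin\theta=\sin\delta=0$, the only solution is $\cot\theta=c_1$, $\cot\delta=c_2$. It gives

$$
a'=-\frac{\sin\delta}{\sin\theta}\,x. \tag{16}
$$

For real amplitudes this is the exchange of $v$ and $a$, and the two candidates for $a$ are $(\hat R\mp\hat L)/\sqrt2$.

The second solution has $f'_\lambda\propto f_\lambda\,\mathrm{Re}\,C_\lambda$. It contradicts the positivity of $V,A_1,A_{12}$ whenever the $\mathrm{Re}\,C_\lambda$ are not all of one sign. This happens at small $q^2$, where the photon pole makes $\mathrm{Re}\,C_{\parallel,\perp}$ negative while $\mathrm{Re}\,C_0$ is positive.

The choice needs to be made at one point only. On an interval where (10) holds, a continuous solution has at each point either $a'\parallel a$ or $a'\parallel x$. These two sets of points are closed and disjoint, so one of them is empty.

We have proved the following.

> **Main result.** Under condition (10), the tagged time-dependent distribution at a given $q^2$ determines $(v,a)$ up to an overall sign, except that the single additional solution (16) exists when $\det(x,y,a)=0$. For continuous amplitudes on an interval where (10) holds, positivity of the form factors removes this solution throughout, provided the $\mathrm{Re}\,C_\lambda$ differ in sign at one point. Then
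>
> $$|C_{10}f_\lambda|=\frac{|a_\lambda|}{N},\qquad \frac{C_\lambda(q^2)}{C_{10}}=\frac{v_\lambda}{a_\lambda}. \tag{17}$$

**Stability.** Formula (15) degenerates for small strong phases, but the inverse problem does not. Consider a variation $(\dot v,\dot a)$, with $\dot a$ real, that leaves (9) unchanged to first order. Suppose $L_\perp\ne0$; otherwise exchange the roles of $L$ and $R$.

By (12), $LL^\dagger$ is a smooth function of the data. It is therefore stationary, which means $\dot L=i\kappa_LL$ with real $\kappa_L$. Stationarity of $E$ then gives $\dot R_e=i\kappa_RR_e$. Stationarity of $Z_R$ gives $\dot R_\perp=i\kappa_RR_\perp$, because $R_e\neq0$. Finally,

$$
0=2\,\mathrm{Im}\,\dot a=\kappa_R(x+a)-\kappa_L(x-a),
$$

so $\kappa_L=\kappa_R=0$.

The map from the 9 amplitude parameters to the 13 observables thus has full rank, even at $y=0$, and has a smooth local left inverse. Small experimental errors propagate linearly. For twice continuously differentiable amplitudes, averaging over a bin of width $\Delta q^2$ shifts the result at the bin center by $O((\Delta q^2)^2)$.

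## IV. Exact relations and CP violation

**Relations among observables.** In terms of $D$ and $M$, Eqs. (11) and (14) give

$$
\langle D,D\rangle=T,\qquad \langle M,M\rangle=T,\qquad \mathrm{Im}\langle D,M\rangle=0,\qquad |\Delta_L|=|\Delta_R|. \tag{18}
$$

Their number matches $13-9=4$. The first is the known relation $\det G=0$ [7]. The other three are new predictions, valid for any form factors and any charm loop. The last one tests the reality of $a$: it fails, for instance, for real $R$ and generic complex $L$.

For bins of any width there is an exact inequality. At each $q^2$ and for every real $\omega$, the matrix with blocks $E$, $T$ and $e^{i\omega}Z_L-e^{-i\omega}Z_R$ is of the form (4). It is therefore positive semidefinite, and it remains so after integration over $q^2$. Taking the Schur complement of $E$ and maximizing over $\omega$, we obtain for the integrated quantities

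$$
\langle Z_L,Z_L\rangle+\langle Z_R,Z_R\rangle+2\,|\langle Z_L,Z_R\rangle|\le T. \tag{19}
$$

This strengthens the condition $\langle D,D\rangle\le T$ available without mixing. See [15] for bounds in that setting.

**Other lepton modes.** The decay $B_s\to\phi\nu\bar\nu$ involves the same $f_\lambda$, with the coefficient $C_\nu=-6.32(7)$ [6]. Each neutrino flavor contributes $2N^2C_\nu^2\sum_\lambda f_\lambda^2$ to the rate. Hence, in the SM,

$$
\frac{d\mathcal B(B_s\to\phi\nu\bar\nu)}{dq^2}=6\,\frac{C_\nu^2}{C_{10}^2}\left[\frac{a_0^2+a_\parallel^2}{\Gamma_1}+\frac{a_\perp^2}{\Gamma_2}\right]. \tag{20}
$$

By the main result, the bracket is a dimuon observable. No form factor, charm loop or CKM element has to be supplied. For comparison, the integrated rate has an error of about 20% in [3] and 7% in [16], mainly from the form factors. The plain ratio of neutrino and muon rates depends on $C_9^{\rm eff}$ [17].

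For lepton-universal couplings the $\tau$ rate of [3] reads

$$
\frac{d\Gamma_\tau}{dq^2}=\beta_\tau\left[\tfrac12(3-\beta_\tau^2)|v|^2+\beta_\tau^2|a|^2+\tfrac32(1-\beta_\tau^2)a_t^2\right].
$$

Only the timelike amplitude $a_t$ is left to theory, and it does not enter the rate for a transversely polarized $\phi$.

**Low recoil.** At high $q^2$ the $C_\lambda$ approach a common value $C$ [11], and the inversion becomes poorly conditioned. In the limit, $L$ and $R$ are complex multiples of one real unit vector $n$, and $Z_L=|L|^2n_en_\perp$, $Z_R=|R|^2n_en_\perp$. Together with the rate, these fix $|L|$ and $|R|$. The triangle inequality gives

$$
\tfrac12\big(|L|-|R|\big)^2\le|a|^2\le\tfrac12\big(|L|+|R|\big)^2. \tag{21}
$$

In this limit the interval cannot be narrowed. Every relative phase of $L$ and $R$ gives the same observables (9), and $R-L\propto n$ can always be made real by a common phase. The width is controlled by $|R|/|L|=|C+C_{10}|/|C-C_{10}|$, which is small to the extent that $C\approx-C_{10}$.

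**Arbitrary weak phases.** We now restore $V_{ub}V_{us}^*$ and allow complex $C_{7,9,10}$, their chirality-flipped partners, and any mixing phase $q/p=e^{i\xi}$. Each mass eigenstate can then decay into all three transversity states:

$$
L(\psi)=\psi_1L^{(1)}+\psi_2L^{(2)},\qquad \rho(\psi)=\psi_1^*\rho^{(1)}+\psi_2^*\rho^{(2)},\qquad \rho^{(k)}=\sigma R^{(k)*}.
$$

Here $X^{(1,2)}=\frac12\big(e^{-i\xi/2}X\pm e^{i\xi/2}\sigma\bar X\big)$ for any amplitude $X$, and the bar conjugates the weak phases.

For $\Delta m\neq0$ and $\Gamma_1\ne\Gamma_2$ the four functions $\psi_j(t)\psi_k^*(t)$ are linearly independent. The data therefore fix $G(\psi)=L(\psi)L(\psi)^\dagger+\rho(\psi)\rho(\psi)^\dagger$ for all $\psi\in\mathbb C^2$.

Assume that $L^{(1)},L^{(2)}$ and $\rho^{(1)},\rho^{(2)}$ span two distinct planes in $\mathbb C^3$. This condition is open and generic. It holds at every CP-conserving point satisfying (10) and $L_\perp R_\perp\neq0$. We show that all twelve complex amplitudes are then fixed up to two phases.

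Let $L',\rho'$ give the same $G(\psi)$. The vector $L'(\psi)$ lies in the range of $G(\psi)$, which is spanned by $L(\psi)$ and $\rho(\psi)$. With bilinear dot and cross products,

$$
\big(L'(\psi)\times L(\psi)\big)\cdot\rho(\psi)=0\quad\text{for all }\psi .
$$

This is a polynomial in $\psi$ and $\psi^*$, so the coefficients of $\psi_1^*$ and $\psi_2^*$ vanish separately. Hence $L'(\psi)\times L(\psi)=P(\psi)\,w$, where $w=\rho^{(1)}\times\rho^{(2)}\ne0$ and $P$ is a polynomial.

The product with $L(\psi)$ gives $P(\psi)\,\big(w\cdot L(\psi)\big)=0$. The second factor is not identically zero, because the planes differ. Thus $P=0$, and $L'(\psi)$ is proportional to $L(\psi)$ for every $\psi$. Taking $\psi=(1,0),(0,1),(1,1)$ shows that $L'=cL$ with a constant $c$. The same argument gives $\rho'=c'\rho$. For a $\psi$ with $w\cdot L(\psi)\ne0$, the matrices $LL^\dagger$ and $\rho\rho^\dagger$ are linearly independent, so $|c|=|c'|=1$.

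It remains to fix the two phases. The axial amplitude has no strong phase, so $\bar a=a^*$. Arrange every amplitude as the six-vector

$$
\big(X_e^{(1)},\ X_\perp^{(2)},\ -iX_e^{(2)},\ -iX_\perp^{(1)}\big).
$$

For $X=a$ this vector is real and equals $\big(\mathrm{Re}(e^{-i\xi/2}a),\ \mathrm{Im}(e^{-i\xi/2}a)\big)$. The analysis of Eq. (13) used only linear independence, so it applies in $\mathbb R^6$ whenever the six-vectors $\mathrm{Re}\,v$ and $a$ are independent. The amplitudes are again fixed up to a sign and at most the one alternative (16). In particular, the weak phases of $C_{10}\mp C_{10}'$ relative to $\xi/2$ are determined modulo $\pi$ without hadronic input.

This extension needs the width difference. For $\Gamma_1=\Gamma_2$ one has $\psi\propto(z,z^*)$ with $|z|=1$. A common $U(2)$ rotation of the pairs $(L^{(1)},\rho^{(2)})$ and $(L^{(2)},\rho^{(1)})$ then preserves $G(t)$. The CP-conserving result of Sec. III does not use the width difference.

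## V. Numerical results

The numbers in this section follow by direct substitution into the formulas. We take $m_B=5.367$ GeV and $m_\phi=1.019$ GeV. From [3] we take $C_7^{\rm eff}=-0.2923$, $C_9=4.0749$, $C_{10}=-4.3085$, $\bar m_b=4.68$ GeV, $\alpha=1/128.94$ and $\lambda_t=0.041$.

We first illustrate the size of the effect at $q^2=2\ \mathrm{GeV}^2$. Scenario A uses the form-factor parametrization of [3] and omits the four-quark loops. Scenario B is its image under (6) with $\chi=20^\circ$. It has different form factors, compensated by large long-distance terms.

**Table I.** Two scenarios with the same matrix $G$. Amplitudes are normalized to $\mathrm{tr}\,G=1$.

| | A | B |
|---|---|---|
| $A_{12},\ A_1,\ V$ | $0.182,\ 0.285,\ 0.345$ | $0.222,\ 0.226,\ 0.422$ |
| $C_0,\ C_\parallel,\ C_\perp$ | $3.49,\ -1.84,\ -3.54$ | $1.49,\ -4.03,\ -1.52$ |
| $a$ | $0.689,\ 0.315,\ -0.240$ | $0.838,\ 0.250,\ -0.292$ |
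| $v$ | $-0.559,\ 0.134,\ -0.197$ | $-0.289,\ 0.234,\ -0.103$ |
| $E_{00},\ E_{\parallel\parallel},\ E_{0\parallel},\ T$ | $0.787,\ 0.117,\ 0.142,\ 0.096$ | same |
| $D_0,\ D_\parallel$ | $0.002,\ 0.094$ | same |
| $M_0,\ M_\parallel$ | $-0.055,\ -0.102$ | $-0.215,\ -0.097$ |
| $d\Gamma_{\nu\bar\nu}/d\Gamma_{\mu\mu}$ | $8.1$ | $11.0$ |

The form factors differ by about 20% and the neutrino rates by 35%. Yet the dimuon rate and all angular observables considered in [3] coincide for massless muons. The mixing coefficient $M_0$ differs by a factor of four.

The inversion is far from degenerate here, since $\det E=0.78\,E_{00}E_{\parallel\parallel}$. In scenario A, Eq. (12) gives $\hat L=(-0.88,-0.13,0.03)$ and $\hat R=(-0.09,-0.32,0.31)$. The combination $-(\hat R+\hat L)/\sqrt2$ reproduces $a$. The other combination requires form factors of opposite signs and is rejected.

The existing untagged data give an elementary one-sided version of (17). From $a_0^2\le G_{00}$, the longitudinal branching fraction obeys

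$$
\frac{d\mathcal B_L}{dq^2}\ \ge\ \frac{G_F^2\,(\alpha\lambda_tC_{10})^2\,m_\phi^2\,|\mathbf p|}{12\pi^5\,\Gamma_1}\,A_{12}^2 \tag{22}
$$

for any $C_9$ and any charm loop. By (6), it cannot be improved in general without the mixing terms or an assumption on $v$.

In the bin $[1.1,6]\ \mathrm{GeV}^2$ the mean of $|\mathbf p|$ is 2.227 GeV. With $1/\Gamma_1=1.43$ ps, the coefficient of $A_{12}^2$ is $3.49\times10^{-7}\ \mathrm{GeV}^{-2}$. The rate of [1] and $F_L=0.715\pm0.038$ [2] give $(2.06\pm0.19)\times10^{-8}\ \mathrm{GeV}^{-2}$ for the left side, where we neglect correlations and the muon mass. The $|\mathbf p|$-weighted root mean square of $A_{12}$ in this bin therefore satisfies

$$
\bar A_{12}\le(0.243\pm0.011)\times\frac{1.37\times10^{-3}}{|\alpha\lambda_tC_{10}|}. \tag{23}
$$

The quark-model value of about 0.18 is well below this limit. The sum-rule value $A_{12}(0)=0.246\pm0.029$ [4] lies close to it. A form factor of that size throughout the bin would leave little room for a longitudinal vector amplitude.

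## VI. Discussion and conclusion

In Ref. [3] the low rate of $B_s\to\phi\mu^+\mu^-$ is accounted for by small form factors. We have shown that the observables used there cannot distinguish a change of the form factors from a change of the vector amplitudes. The four $\sin\Delta mt$ coefficients can. Together with the usual angular coefficients, they determine the form factors and the complex functions $C_\lambda(q^2)$ separately at each $q^2$ where (10) holds, with the discrete ambiguity resolved as in Sec. III. Optimized observables cancel the form factors only at leading power. The results (17)–(20) hold to all orders in the strong interaction.

The method has the following limits.

- The form factors are obtained multiplied by $|\alpha\lambda_tC_{10}|$. This factor must come from the SM or from another decay, such as $B_s\to\mu^+\mu^-$.
- The functions $C_\lambda$ are measured as a whole. A constant, transversity-independent long-distance term still cannot be told apart from a shift of $C_9$.
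- We have neglected QED corrections, scalar and tensor lepton currents, and the $K^+K^-$ S wave, whose fraction is 1–2% [2].
- Near zero recoil one should use the interval (21) in place of the full inversion.
- We have not estimated the statistical precision. Prospects for the required tagged measurements are discussed in [13,14].

Once these data exist, the quark-model, sum-rule and lattice form factors can be compared with experiment independently of the charm loop.
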